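\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Best constants in the Gu--Yung formula for the $L^p$ norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Gu and Yung showed that for $u\in L^p(\R^N)$, the $p$-th power of the weak-$L^p(\R^{2N})$ quasi-norm of $(u(x)-u(y))/|x-y|^{N/p}$ lies between $2\kappa_N\|u\|_p^p$ and $2^{p+1}\kappa_N\|u\|_p^p$, where $\kappa_N$ is the volume of the unit ball. We prove that the optimal replacement for $2^{p+1}$ is $\max\{2,2^{p-1}\}(1+\varepsilon)$, where $\varepsilon$ is always positive but exponentially small in $N$. For $p>2$ we find the exact asymptotics of $\varepsilon$, in terms of the minimum of a Bessel function. For one of the weighted quasi-norms of Brezis, Seeger, Van Schaftingen and Yung, we find the best constant for all $N\ge3$ and all $p$; when $p\le2$, this quasi-norm is exactly a multiple of $\|u\|_p$. Finally, we remove the hypothesis $u\in L^p(\R^N)$ from the accompanying limit formula, which then characterizes $L^p$ modulo constants.
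\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the constants and the hypotheses in a description of the $L^p$ norm by level sets, due to Gu and Yung \cite{GY}. Let $1\le p<\infty$. For a measure $\nu$ on $\R^N\times\R^N$, write
\[
[F]^p_{L^{p,\infty}(\nu)}:=\sup_{\lambda>0}\lambda^p\,\nu\{|F|\ge\lambda\}.
\]
Given a measurable $u\colon\R^N\to\R$, let
\[
E_\lambda:=\Big\{(x,y)\in\R^N\times\R^N\colon x\ne y,\ \frac{|u(x)-u(y)|}{|x-y|^{N/p}}\ge\lambda\Big\}.
\]
Denote Lebesgue measure by $\mathcal L^{2N}$ or $|\cdot|$, and the volume of the unit ball of $\R^N$ by $\kappa_N$. By \cite[Theorem 1.1]{GY} and its proof, every $u\in L^p(\R^N)$ satisfies
\begin{equation}\label{GY1}
2\kappa_N\|u\|_p^p\le\left[\frac{u(x)-u(y)}{|x-y|^{N/p}}\right]^p_{L^{p,\infty}(\mathcal L^{2N})}\le2^{p+1}\kappa_N\|u\|_p^p
\end{equation}
and
\begin{equation}\label{GY2}
\lim_{\lambda\to0^+}\lambda^p\mathcal L^{2N}(E_\lambda)=2\kappa_N\|u\|_p^p.
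\end{equation}
The first inequality in \eqref{GY1} is an equality when $u\ge0$ (see \eqref{deficit} below), so only the second can be improved. Let $C(N,p)$ be the smallest number that can replace $2^{p+1}$ in \eqref{GY1} for all real-valued $u\in L^p(\R^N)$. To describe it, let
\[
\Omega_N(s):=\Gamma(N/2)\,(2/s)^{N/2-1}J_{N/2-1}(s),\qquad m_N:=-\min_{s>0}\Omega_{N+2}(s)>0.
\]
Thus $\Omega_N(|\xi|)$ and $\Omega_{N+2}(|\xi|)$ are the averages of $e^{ix\cdot\xi}$ over the unit sphere and the unit ball of $\R^N$ respectively. Our main result is the following.

\begin{theorem}\label{thm1}
Write $C(N,p)=\max\{2,2^{p-1}\}\,(1+\varepsilon(N,p))$. There are absolute constants $c,A>0$ such that:
\begin{enumerate}
\item[(a)] for all $N\in\N$ and $1\le p<\infty$, we have $c^N\le\varepsilon(N,p)\le A\,m_N$;
\item[(b)] for all $N\in\N$ and $2\le p<\infty$, we have $\varepsilon(N,p)\ge m_N/2$;
\item[(c)] for every $2<p<\infty$,
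\[
C(N,p)=2^{p-1}\Big(1+\Big(\frac8{\pi^2}+o(1)\Big)m_N\Big)\qquad\text{as }N\to\infty.
\]
\end{enumerate}
\end{theorem}

The numbers $m_N$ decay exponentially: up to absolute constant factors,
\begin{equation}\label{mN}
m_N\simeq N^{-1/6}(2/e)^{N/2}\exp\big(-a_0(N/2)^{1/3}\big),\qquad a_0=1.8557\ldots.
\end{equation}
In particular, for $1\le p\le2$ the first inequality in \eqref{GY1} is an equality up to an exponentially small relative error, uniformly in $u$. The number $\max\{2,2^{p-1}\}$ is the best constant $K$ in $\mathbb E|X-X'|^p\le K\,\mathbb E|X|^p$, for independent and identically distributed $X,X'$. It is therefore the natural guess for $C(N,p)$, and by (a) this guess is wrong for every $N$ and $p$. The second term in (c) is produced by functions that take two opposite values on alternating parallel slabs.

Let us recall the background. The behaviour of the Gagliardo semi-norm of $W^{s,p}$ as $s\to1^-$ and as $s\to0^+$ was found by Bourgain, Brezis and Mironescu \cite{BBM} and by Maz'ya and Shaposhnikova \cite{MS}. Brezis, Van Schaftingen and Yung \cite{BVY} discovered a weak-type formula at $s=1$, and \eqref{GY1}--\eqref{GY2} is its counterpart at $s=0$. An upper bound as in \eqref{GY1} had been noted by Dom\'inguez and Milman \cite{DM}. There are now versions for Orlicz modulars \cite{KMS}, for pairs of functions \cite{Mi,Wa} and for metric measure spaces \cite{BG}, as well as pointwise versions \cite{Wa}. Their upper bounds rest on the triangle inequality, and to our knowledge the constant $2^{p+1}$ has not been lowered before.

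The extension closest to our other two results is that of Brezis, Seeger, Van Schaftingen and Yung. For $\gamma\ne0$ let $d\nu_\gamma:=|x-y|^{\gamma-N}dx\,dy$, and define $E_{\lambda,\gamma}$ like $E_\lambda$, with $|x-y|^{\gamma/p}$ in place of $|x-y|^{N/p}$. By \cite[Theorem 6]{BSVY}, for $1\le p<\infty$ and $u\in L^p(\R^N)$,
\begin{equation}\label{BSVY}
\lim_{\lambda^{1/\gamma}\to0^+}\lambda^p\nu_\gamma(E_{\lambda,\gamma})=\frac{2N\kappa_N}{|\gamma|}\|u\|_p^p.
\end{equation}
(The level sets in \cite{BSVY} are defined by a strict inequality, which does not affect the limit.) For a suitable $\gamma$, the error term of Theorem~\ref{thm1} disappears.

\begin{theorem}\label{thm2}
Let $N\ge3$, $1\le p<\infty$ and $\gamma=\min\{p,2\}$. Then for all real-valued $u\in L^p(\R^N)$,
\begin{equation}\label{exact}
\left[\frac{u(x)-u(y)}{|x-y|^{\gamma/p}}\right]^p_{L^{p,\infty}(\nu_\gamma)}\le\max\{2,2^{p-1}\}\frac{N\kappa_N}{\gamma}\|u\|_p^p,
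\end{equation}
and the constant is optimal. If $1\le p\le2$, equality holds for every such $u$.
\end{theorem}

We turn to the hypothesis $u\in L^p(\R^N)$. It is pointed out in \cite{GY} and \cite{BSVY} that the limit formulae fail for non-zero constants, and so do not characterize $L^p(\R^N)$. Constants turn out to be the only obstruction.

\begin{theorem}\label{thm3}
Let $N\in\N$, $1\le p<\infty$ and $\gamma\ne0$. For every measurable $u\colon\R^N\to\R$,
\[
\lim_{\lambda^{1/\gamma}\to0^+}\lambda^p\nu_\gamma(E_{\lambda,\gamma})=\frac{2N\kappa_N}{|\gamma|}\inf_{c\in\R}\|u-c\|_p^p\qquad\text{in }[0,\infty].
\]
\end{theorem}

Our upper bounds come from writing even functions as superpositions of $1-\cos\tau a$. This device goes back to Schoenberg \cite{Sch}, and was used for moment inequalities by von Bahr and Esseen \cite{vBE}. In Theorem~\ref{thm2} the superposition is positive. In Theorem~\ref{thm1} it is not, and we control its negative part through the Hadamard product of $\Omega_N$. The role of $m_N$ is similar to that of $\min\Omega_N$ in the bounds of de Oliveira Filho and Vallentin \cite{OV} for distance-avoiding sets.

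Some questions remain open. We do not determine $C(N,p)$ for any fixed $N$, nor the exact order of $\varepsilon(N,p)$ for $p<2$. We also do not compute $A$, so (a) lowers the constant $2^{p+1}$ only when $N$ exceeds an absolute constant.

Theorem~\ref{thm1} is proved in Sections~\ref{sec2} and~\ref{sec3}, and Theorems~\ref{thm2} and~\ref{thm3} in Section~\ref{sec4}. Two auxiliary lemmas are proved in the Appendix. We use the Fourier transform $\widehat f(\xi)=(2\pi)^{-N/2}\int f(x)e^{-ix\cdot\xi}dx$.

\section{Proof of Theorem \ref{thm1}(a) and (b)}\label{sec2}

In this section, implicit constants are absolute unless a subscript indicates otherwise. We write $t_*:=\min\{t,1/t\}$ and $D:=t\,\frac d{dt}$.

Let $\E_p(u):=\kappa_N^{-1}\mathcal L^{2N}(E_1)$. By homogeneity, $C(N,p)=\sup_u\E_p(u)/\|u\|_p^p$. We may restrict the supremum to \emph{simple} functions, meaning those with bounded support and finitely many values. Indeed, if $u_j\to u$ a.e.\ and in $L^p$, then $\E_p(u)\le\liminf\E_p(\theta u_j)$ for each $\theta>1$, by Fatou's lemma. By Fubini's theorem,
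\begin{equation}\label{deficit}
2\|u\|_p^p-\E_p(u)=\frac1{\kappa_N}\iint G_u(x,y)\,dx\,dy,
\end{equation}
where
\[
G_u(x,y):=\one_{|x-y|^N\le|u(x)|^p}+\one_{|x-y|^N\le|u(y)|^p}-\one_{|x-y|^N\le|u(x)-u(y)|^p}.
\]
Off the diagonal, $G_u$ vanishes unless $u(x)u(y)\ne0$. Also $G_u\ge0$ if $u\ge0$.

The Mazur map reduces $p>2$ to $p=2$. Let $p>2$ and $v:=2^{p/2-1}|u|^{p/2}\sgn u$. We claim that for some $c_p\in(0,1)$,
\begin{equation}\label{mazur}
|u(x)-u(y)|^p\le|v(x)-v(y)|^2-c_p\big(|v(x)|-|v(y)|\big)^2.
\end{equation}
Put $r=2/p$. If $u(x)u(y)\ge0$, the left side is at most $2^{2-p}|v(x)-v(y)|^2$, since $t^r$ is subadditive. Otherwise write $|v(x)|=m(1+s)$ and $|v(y)|=m(1-s)$. By the binomial series, the left side is
\[
4m^2\Big(\frac{(1+s)^r+(1-s)^r}2\Big)^p\le4m^2\Big(1-\frac{r(1-r)}2s^2\Big).
\]
This proves \eqref{mazur}. Hence $\E_p(u)\le\E_2(v)$. Since $\|v\|_2^2=2^{p-2}\|u\|_p^p$, we get
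\begin{equation}\label{mono}
\varepsilon(N,p)\le\varepsilon(N,2)\qquad\text{for }p\ge2.
\end{equation}

Next let $z=z_1<z_2<\cdots$ be the positive zeros of $\Omega_N$, so that \cite[9.5.10]{AS}
\begin{equation}\label{had}
\Omega_N(s)=\prod_{k\ge1}(1-s^2/z_k^2),\qquad\sum_{k\ge1}z_k^{-2}=\frac1{2N}.
\end{equation}
Suppressing the dependence on $N$, set
\[
\omega(t):=\Omega_N(zt^{1/N}),\qquad\psi(t):=\int_0^t\omega=t\,\Omega_{N+2}(zt^{1/N}),\qquad\delta:=-\omega'(1)>0.
\]
The following estimates are proved in the Appendix.

\begin{lemma}\label{bessel}
For large $N$ and $0\le k\le4$,
\[
0\le\omega(t)\le\delta\,t^{-1/2}\log(1/t)\quad(0<t\le1),\qquad|D^k\omega(t)|\lesssim\delta\,t^{-1/4}\quad(t\ge1/2).
\]
In particular $|\psi(t)|\lesssim\delta(1+t^{3/4})$. As $N\to\infty$, we have $z/N\to1/2$, and
\[
\omega(t)/\delta\to-t^{-1/2}\log t,\qquad\psi(t)/\delta\to\psi_\infty(t):=t^{1/2}(4-2\log t)
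\]
in $C^1_{\rm loc}(0,\infty)$. Moreover $m_N/\delta\to4e^{-2}=-\min_t\psi_\infty(t)/t$, and \eqref{mN} holds.
\end{lemma}

Let $W(\tau):=\frac8\pi\tau(\log\tau+\gamma_0)$, where $\gamma_0$ is Euler's constant. The classical formula
\[
\int_0^\infty(1-\cos\tau)\tau^{-1-s}d\tau=\frac{\pi}{2\Gamma(1+s)\sin(\pi s/2)},
\]
together with its derivative at $s=1$, gives
\begin{equation}\label{W}
\psi_\infty(a^2)=\int_0^\infty(1-\cos\tau a)W(\tau)\frac{d\tau}{\tau^3}.
\end{equation}
The key step is a similar representation for finite $N$.

\begin{lemma}\label{levy}
For large $N$ and $1\le p\le2$, there is a continuous function $L=L_{N,p}$ on $(0,\infty)$, with $\int\min\{1,\tau^2\}|L|\,d\tau<\infty$, such that
\begin{equation}\label{rep}
\psi(|a|^p)=\delta\int_0^\infty(1-\cos\tau a)L(\tau)\,d\tau\quad(a\in\R),\qquad-L(\tau)\lesssim\tau^{-1-p}\tau_*^{1/4}.
\end{equation}
As $(N,p)\to(\infty,2)$, we have $\tau^3L(\tau)\to W(\tau)$ locally uniformly on $(0,\infty)$.
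\end{lemma}

\begin{proof}
The numbers $s_n:=\sum_k(z/z_k)^{2n}$ decrease with $n$ and are at least $1$. By \eqref{had}, we have $\omega=e^{-\phi-h}$ on $(0,1)$, where
\[
\phi(t):=\sum_{1\le n\le N/2}\frac{s_n}nt^{2n/N},\qquad h(t):=\sum_{n>N/2}\frac{s_n}nt^{2n/N}.
\]
All exponents in $\phi$ lie in $(0,1]$. So $\phi$ is a Bernstein function, and $g:=e^{-\phi}$ is completely monotone on $(0,\infty)$; see \cite[Chapters 1 and 3]{SSV}. We first show that $g$ is close to $\omega$.

By Lemma~\ref{bessel},
\[
\frac2N\sum_{n\ge1}s_ne^{-2n/N}=-\frac{D\omega}{\omega}(1/e)\to\frac32.
\]
Hence $\sum_{n\le N/2}s_n\lesssim N$, and so $s_n\lesssim1$ for $n>N/2$. It follows that $0\le D^k\phi\lesssim1+t$ for $1\le k\le4$, and that $0\le D^kh\lesssim t$ for $t\le1/2$ and $0\le k\le4$. The terms with $N/4\le n\le N/2$ give $D\phi\ge\sqrt t/3$ for $t\ge1$. Consequently $g\simeq\omega$ on $(0,1/2]$, while $g\lesssim\delta e^{-2\sqrt t/3}$ on $[1/2,\infty)$, and $|D^kg|\lesssim(1+t)^kg$ everywhere. For $t\le1/2$ we write $\omega-g=g(e^{-h}-1)$, and for $t\ge1/2$ we estimate $\omega$ and $g$ separately. With Lemma~\ref{bessel}, this yields
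\[
|D^k(\omega-g)(t)|\lesssim\delta\,t_*^{1/4}\qquad(t>0,\ 0\le k\le4).
\]

Now decompose $\psi(|a|^p)/\delta=H(0)-H(a)+r(a)$, where
\[
H(a):=\frac1\delta\int_{|a|^p}^\infty g,\qquad r(a):=\frac1\delta\int_0^{|a|^p}(\omega-g).
\]
By Bernstein's theorem, $H$ is a positive superposition of the functions $e^{-s|a|^p}$, so it is positive definite. Also $H(a)\lesssim e^{-\sqrt{|a|}/2}$. Therefore $\Lambda(\tau):=\frac2\pi\int_0^\infty H(a)\cos\tau a\,da$ is non-negative and integrable, $|\Lambda|+|\Lambda'|\lesssim1$, and $H(0)-H(a)=\int_0^\infty(1-\cos\tau a)\Lambda(\tau)\,d\tau$.

The remainder satisfies $|a^kr^{(k)}(a)|\lesssim|a|^p|a|_*^{1/4}$ for $k\le4$. Using a smooth dyadic partition of unity, write $r=\sum_{j\in\mathbb Z}r_j$, with $r_j$ even and supported where $|a|\simeq2^j$. Put $\ell_j(\tau):=-\frac2\pi\int_0^\infty r_j(a)\cos\tau a\,da$. Since $r_j(0)=0$, Fourier inversion gives $r_j(a)=\int_0^\infty(1-\cos\tau a)\ell_j(\tau)\,d\tau$. Integration by parts gives
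\[
|\ell_j(\tau)|+2^{-j}|\ell_j'(\tau)|\lesssim2^{j(p+1)-|j|/4}(1+2^j\tau)^{-4}.
\]
Thus $\sum_j|\ell_j(\tau)|\lesssim\tau^{-1-p}\tau_*^{1/4}$, and $L:=\Lambda+\sum_j\ell_j$ satisfies \eqref{rep}.

These estimates also show that $L$ and $L'$ are locally bounded, uniformly in $N$ and $p$. So it suffices to identify the limit in the sense of distributions. For $\varphi\in C_c^\infty(0,\infty)$, let $\check\varphi(a):=\frac2\pi\int\varphi(\tau)\cos\tau a\,d\tau$. By \eqref{rep}, Lemma~\ref{bessel} and \eqref{W},
\[
\int_0^\infty L\varphi\,d\tau=-\frac1\delta\int_0^\infty\psi(a^p)\check\varphi(a)\,da\to-\int_0^\infty\psi_\infty(a^2)\check\varphi(a)\,da=\int_0^\infty W\varphi\,\frac{d\tau}{\tau^3}.\qedhere
\]
\end{proof}

We will use the functions
\[
w_n(\tau):=\min\{W(\tau),n/\tau\}-\tau_*^{1/8}/n,\qquad n\in\N.
\]
They increase to $W$ and satisfy $|w_n|\lesssim_n\tau_*^{1/8}$. For large $n$, we have $M_n:=\int_0^\infty w_n\frac{d\tau}\tau\gtrsim n^{1/3}$. For each $n$, there are $N_n$ and $p_n\in[\frac{31}{16},2)$ such that
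\begin{equation}\label{minor}
\tau^3L(\tau)\ge w_n(\tau)\qquad\text{for all }\tau>0,\ N\ge N_n,\ p_n\le p\le2.
\end{equation}
Indeed, for $p\ge\frac{31}{16}$ we have $-\tau^3L\lesssim\tau_*^{3/16}$ by \eqref{rep}. This gives \eqref{minor} outside a compact subset of $(0,\infty)$ depending only on $n$. On that subset we use $\tau^3L\to W>w_n$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm1}(a)]
By \eqref{mono} and \eqref{GY1}, we may assume that $1\le p\le2$ and that $N$ is large. Let $u=\sum a_i\one_{A_i}$ be simple, with $a_i\neq0$ and disjoint $A_i$. Put
\[
T=T(\xi):=(z/|\xi|)^{N/p},\qquad\e(a):=(\sin a,1-\cos a)\in\R^2.
\]
Convolution with $\kappa_N^{-1}\one_{|\cdot|^N\le|a|^p}$ has Fourier multiplier
\[
\Psi_\xi(a):=T^p\psi(|a/T|^p)=\delta\int_0^\infty(1-\cos\tau a)\,T^{p+1}L(\tau T)\,d\tau.
\]
By Plancherel's theorem, the right side of \eqref{deficit} equals
\begin{equation}\label{matrix}
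\int_{\R^N}\sum_{i,j}\big[\Psi_\xi(a_i)+\Psi_\xi(a_j)-\Psi_\xi(a_i-a_j)\big]\,\widehat{\one_{A_i}}(\xi)\overline{\widehat{\one_{A_j}}(\xi)}\,d\xi.
\end{equation}
Since
\begin{equation}\label{gram}
(1-\cos a)+(1-\cos b)-(1-\cos(a-b))=\e(a)\cdot\e(b),
\end{equation}
we obtain
\begin{equation}\label{fourier}
2\|u\|_p^p-\E_p(u)=\delta\int_{\R^N}\int_0^\infty T^{p+1}L(\tau T)\,\big|\widehat{\e(\tau u)}(\xi)\big|^2\,d\tau\,d\xi.
\end{equation}
As $\delta\simeq m_N$, it suffices to show that $\E_p(u)-2\|u\|_p^p\lesssim\delta\|u\|_p^p$. Fix $n$ with $M_n>0$, and write $w=w_n$, $M=M_n$.

\medskip\noindent\textbf{Case 1. $1\le p\le p_n$.} By \eqref{rep}, \eqref{fourier} and Plancherel's theorem,
\[
\E_p(u)-2\|u\|_p^p\lesssim\delta\int_{\R^N}\int_0^\infty|\e(\tau u(x))|^2\frac{d\tau}{\tau^{1+p}}\,dx\lesssim\frac\delta{2-p_n}\|u\|_p^p.
\]

\noindent\textbf{Case 2. $p_n\le p\le2$.} Fix $\xi\ne0$, and let $F_\tau:=\tau^{-1}\widehat{\e(\tau u)}(\xi)$, which is bounded in $\tau$. By \eqref{minor}, the inner integral in \eqref{fourier} is at least $T^{p-2}\int|F_\tau|^2d\mu(\tau)$. Here $d\mu=w(\tau T)\frac{d\tau}\tau$ is a finite signed measure of total mass $M$. Expanding the square on the right shows that
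\begin{equation}\label{var}
M\int|F_\tau|^2d\mu=\Big|\int F_\tau\,d\mu\Big|^2+\iint_{\sigma<\tau}|F_\sigma-F_\tau|^2d\mu(\sigma)\,d\mu(\tau).
\end{equation}
We drop the first term on the right, and substitute $\tau=\theta\sigma$. With $\beta_\theta(s):=w(s)w(\theta s)$ and $\e_\theta(a):=\e(a)-\e(\theta a)/\theta$, this gives
\begin{equation}\label{key}
2\|u\|_p^p-\E_p(u)\ge\frac\delta M\int_1^\infty\!\!\int_0^\infty\!\!\int_{\R^N}T^{p-2}\beta_\theta(\sigma T)\,\big|\widehat{\e_\theta(\sigma u)}(\xi)\big|^2d\xi\,\frac{d\sigma}{\sigma^3}\,\frac{d\theta}\theta.
\end{equation}
Now $s_*(\theta s)_*\le1/\theta$, $s^{p-2}\le s_*^{-1/16}$ and $|\e_\theta(a)|\lesssim\min\{\theta a^2,|a|,1\}$. Hence
\begin{equation}\label{dom}
s^{p-2}|\beta_\theta(s)|\lesssim_n\theta^{-1/16},\qquad\int_0^\infty|\e_\theta(a)|^2\frac{da}{a^{1+p}}\lesssim1+\log\theta.
\end{equation}
By Plancherel's theorem, the integral in \eqref{key} converges absolutely, and its modulus is
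\[
\lesssim_n\|u\|_p^p\int_1^\infty\theta^{-1/16}(1+\log\theta)\frac{d\theta}\theta\lesssim\|u\|_p^p.
\]
Since $n$ can be taken to be an absolute constant, this finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm1}]
We again distinguish two cases.

\medskip\noindent\textbf{Case 1. $p\ge2$.} Write $\Omega=\Omega_{N+2}$, and choose $s_0>0$ with $\Omega(s_0)=-m_N$. Let
\begin{equation}\label{stripes}
u(x):=\tfrac12\sgn(\sin s_0x_1)\,\one_{[-R,R]^N}(x).
\end{equation}
The set $E_1$ contains all pairs with $|x-y|\le1$ and $u(x)u(y)<0$. Expanding $\sgn\sin$ in a Fourier series and letting $R\to\infty$, we get
\[
\varepsilon(N,p)\ge-\frac8{\pi^2}\sum_{k=1,3,5,\dots}\frac{\Omega(ks_0)}{k^2}.
\]
Since $\Omega''+\frac{N+1}s\Omega'+\Omega=0$, the function $\Omega^2+\Omega'^2$ decreases. So $|\Omega|\le m_N$ on $[s_0,\infty)$, and $\varepsilon(N,p)\ge(16/\pi^2-1)m_N$. This proves (b), and by \eqref{mN} also (a) for $p\ge2$. Moreover $s_0>z$, because $\psi>0$ on $(0,1]$. For large $N$, Lemma~\ref{bessel} therefore gives $|\Omega(ks_0)|\lesssim3^{-N/4}\delta$ when $k\ge3$. Hence
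\begin{equation}\label{lower}
\liminf_{N\to\infty}\varepsilon(N,p)/m_N\ge8/\pi^2.
\end{equation}

\noindent\textbf{Case 2. $1\le p\le2$.} First fix $N$. Take three balls of radius $\eta$, centred at $0$ and $\pm(3/2)^{1/N}(1,0,\dots,0)$. On the ball with centre $x_0$ let $|u(x)|=1+|x-x_0|/(10\eta)$. Let $u$ be negative on the middle ball, positive on the outer ones, and zero elsewhere. For small $\eta$, we have $G_u=-1$ between the middle ball and an outer ball, and $G_u=0$ between the two outer balls. The mean of $G_u$ over the product of a ball with itself tends to $1$ as $\eta\to0$, uniformly in $p\in[1,2]$. So the sum of the nine means tends to $3-4=-1$. By \eqref{deficit}, $\inf_{1\le p\le2}\varepsilon(N,p)>0$. It remains to treat large $N$.

The part of $\Sph^{N-1}$ within distance $6/5$ of one of its points has exponentially small normalized measure, as $6/5<\sqrt2$. Hence for some absolute $c_1>1$, there are $n=\lfloor c_1^N\rfloor$ unit vectors $x_1,\dots,x_n$ at mutual distances at least $6/5$. Fix an absolute $r\in(0,1/20)$ so small that $\sqrt n\,2^{-m}\to\infty$, where $m:=\lceil N\log_2\frac{1+2r}{1-2r}\rceil$. Let $B_0$ be the ball of radius $r$ about $0$, and $B_i$ the ball about $x_i$ of volume $|B_0|/\sqrt n$.

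Let $P(t)$ be the proportion of pairs in $B_0\times B_1$ with $|x-y|^N\le t$. For $t_0=(1-2r)^N$ we have $P(t_0)=0$ and $P(2^mt_0)=1$, so
\[
1=\sum_{j=0}^{m-1}2^{m-1-j}\big(P(2^{j+1}t_0)-2P(2^jt_0)\big).
\]
Thus $P(2t)-2P(t)\ge2^{-m}$ for some $t\le(1+2r)^N$. Take $u:=t^{1/p}(\one_{B_0}-\sum_{i\ge1}\one_{B_i})$. Then $G_u\le2$ everywhere, and $G_u=0$ on $B_i\times B_j$ for distinct $i,j\ge1$. The mean of $G_u$ over $B_0\times B_i$ is $2P(t)-P(2^pt)\le-2^{-m}$. For large $N$, it follows that
\[
\iint G_u\le(4-2\sqrt n\,2^{-m})|B_0|^2\le-|B_0|^2.
\]
Since $\|u\|_p^p=t(1+\sqrt n)|B_0|$, identity \eqref{deficit} gives $\varepsilon(N,p)\ge r^N/(2t(1+\sqrt n))\ge c^N$.
\end{proof}

\section{Proof of Theorem \ref{thm1}(c)}\label{sec3}

Fix $p>2$. In view of \eqref{lower}, only an upper bound is needed. We will show that the modulus of a near-extremizer varies slowly, so that only its sign contributes to \eqref{key}. The factor $8/\pi^2$ then comes from the next lemma, which is proved in the Appendix.

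\begin{lemma}\label{shell}
Let $z>0$ and $0<\eta\le1$. Suppose $f\in L^2(\R^N)$ is real-valued, and $\widehat f$ is supported where $\big||\xi|/z-1\big|\le\eta$. Then for $0\le\phi\in H^1(\R^N)$,
\[
\int\phi|f|\le\Big(\frac{2\sqrt2}\pi\|\phi\|_2+C\eta\|\phi\|_2+\frac Cz\|\nabla\phi\|_2\Big)\|f\|_2,
\]
where $C$ is an absolute constant.
\end{lemma}

From now on $N$ is large, and limits refer to $N\to\infty$ unless stated otherwise. Implicit constants may depend on $p$ and on fixed auxiliary functions, but not on $N$. For each $N$, choose a simple $u\neq0$ with
\[
\E_p(u)\ge2^{p-1}\big(1+(1-\tfrac1N)\varepsilon(N,p)\big)\|u\|_p^p,
\]
and let $v$ be as in \eqref{mazur}. Replacing $u$ by $\lambda u(\lambda^{-p/N}\cdot)$ multiplies both sides by $\lambda^{2p}$, so we may assume $\|v\|_2=1$. By part (a),
\begin{equation}\label{near}
2\le2+2(1-\tfrac1N)\varepsilon(N,p)\le\E_p(u)\le\E_2(v)\le2+O(\delta).
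\end{equation}
Since $m_N/\delta\to4e^{-2}$, it suffices to prove
\begin{equation}\label{goal}
\liminf\frac{2-\E_2(v)}\delta\ge-\frac8{\pi^2}\cdot8e^{-2}.
\end{equation}

We treat all scales at once by setting
\[
V(x,\rho):=\rho^{-1}v(\rho^{2/N}x),\qquad\mathcal H:=L^2(\R^N\times(0,\infty),\,dx\,\rho^3d\rho).
\]
The norm and inner product of $\mathcal H$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Fourier transforms and derivatives act in $x$. Let $T=(z/|\xi|)^{N/2}$, and denote by $\beta(T)$ the Fourier multiplier with that symbol. Functions on $(0,\infty)$ are extended by $0$ at the origin. Changes of variables give
\begin{align}
\|\Theta(|V|)\|^2&=\int_0^\infty\Theta(a)^2\frac{da}{a^3},\label{law}\\
\big\langle\beta(T)\Theta(V/a),\Theta(V/a)\big\rangle&=a^{-2}\big\langle\beta(aT)\Theta(V),\Theta(V)\big\rangle\qquad(a>0),\label{scale}
\end{align}
the latter because $V(x,\rho)/a=V(a^{-2/N}x,a\rho)$. Now apply \eqref{key} to $v$, with exponent $2$ and $\sigma=1/\rho$. For any $n$ with $M_n>0$, and $N\ge N_n$, it reads
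\begin{equation}\label{keyH}
\frac{2-\E_2(v)}\delta\ge\frac1{M_n}\int_1^\infty\big\langle\beta_\theta(T)\e_\theta(V),\e_\theta(V)\big\rangle\frac{d\theta}\theta,\qquad\beta_\theta(s)=w_n(s)w_n(\theta s).
\end{equation}

\begin{lemma}\label{slow}
For every $\Theta\in L^2((0,\infty),a^{-3}da)$, we have $\big\|\one_{|\xi|>N^{-1/4}}\widehat{\Theta(|V|)}\big\|\to0$.
\end{lemma}

\begin{proof}
By \eqref{law}, we may assume $\Theta\in C_c^\infty(0,\infty)$. Let $d\zeta$ be the normalized measure on $\Sph^{N-1}$. Let $\Pi_t$ be the image of $dx\,\rho^3d\rho\,d\zeta$ under the map
\[
(x,\rho,\zeta)\mapsto\big(V(x,\rho),V(x+t^{1/N}\zeta,\rho)\big)\in\R^2,
\]
and let $Z_t:=\{(a,b)\colon|a-b|^2-c_p(|a|-|b|)^2<t\le|a-b|^2\}$. We take $\rho^{2/N}x$ and $t\rho^2$ as new variables, and use \eqref{mazur} and \eqref{near}. This gives
\begin{equation}\label{loss}
\Pi_t(Z_t)=\frac{\mathcal L^{2N}\{(x,y)\colon(v(x),v(y))\in Z_{|x-y|^N}\}}{2t\kappa_N}\le\frac{\E_2(v)-\E_p(u)}{2t}\lesssim\frac\delta t.
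\end{equation}

Let $Z:=\{(a,b)\colon|a|,|b|\le N,\ \big||a|-|b|\big|\ge1/N\}$. We claim that $\Pi_1(Z)\lesssim N^{-2}$. Partition $\R$ into intervals of length $N^{-4}$, one of which is centred at $0$. Then $O(N^{10})$ of the resulting squares meet $Z$. Let $I\times J$ be one of them, containing $(a_1,b_1)\in Z$, and put $\Phi(y):=\Pi_{e^y}(I\times J)$.

On $I\times J$, both $|a-b|^2$ and $(|a|-|b|)^2$ vary by $O(N^{-3})$. Hence $I\times J\subset Z_t$ whenever
\[
\tfrac14c_pN^{-2}\le|a_1-b_1|^2-t\le\tfrac12c_pN^{-2}.
\]
By \eqref{loss}, $0\le\Phi\lesssim N^2\delta$ on an interval of length $\gtrsim N^{-4}$ contained in $[-3\log N,3\log N]$.

To transfer this bound to $y=0$, we use the smoothness of $\Phi$. The function $\Omega_N(\sqrt Ns)$ is the characteristic function of the probability density proportional to $(1-t^2/N)_+^{(N-3)/2}$. For fixed $k$ and large $N$, the derivatives of this density up to order $k$ are $O_k(e^{-t^2/8})$. Therefore $\sup_s|(s\frac d{ds})^k\Omega_N(s)|\lesssim_k1$. By \eqref{law}, $\|\one_I(V)\|\lesssim N^4$ if $0\notin I$, and $\|1-\one_I(V)\|\lesssim N^4$ if $0\in I$. The same holds for $J$, and at most one of $I,J$ contains $0$. Thus, up to a sign and an additive constant,
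\[
\Phi(y)=\big\langle\Omega_N(e^{y/N}|\xi|)\widehat{f_1},\widehat{f_2}\big\rangle\qquad\text{with }\|f_1\|,\|f_2\|\lesssim N^4.
\]
It follows that $|\Phi^{(21)}|\lesssim N^{-13}$. Lagrange interpolation, at $21$ equally spaced points of the interval found above, now gives
\[
\Phi(0)\lesssim(N^4\log N)^{20}N^2\delta+(\log N)^{21}N^{-13}\lesssim N^{-12},
\]
because $\delta$ is exponentially small. Summing over the squares proves the claim.

By \eqref{law}, $\Pi_1\{\max(|a|,|b|)>N\}\le N^{-2}$. Where $\big||a|-|b|\big|<1/N$, the difference $\Theta(|a|)-\Theta(|b|)$ is $O(1/N)$, and it vanishes outside a set of $\Pi_1$-measure $O(1)$. Altogether,
\[
2\big\|(1-\Omega_N(|\xi|))^{1/2}\,\widehat{\Theta(|V|)}\big\|^2=\int\big|\Theta(|a|)-\Theta(|b|)\big|^2d\Pi_1\lesssim N^{-2}.
\]
Finally, $\Omega_N(s)\le e^{-s^2/2N}$ for $s\le z$ by \eqref{had}, and $|\Omega_N(s)|\lesssim\delta$ for $s\ge z$. Hence $1-\Omega_N(s)\gtrsim N^{-3/2}$ for $s>N^{-1/4}$, and the lemma follows.
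\end{proof}

For an interval $I$ with compact closure in $(0,\infty)$, let $U_I:=\one_I(|V|)\sgn V$. By \eqref{law}, $\|U_I\|$ does not depend on $N$. Let $C_0$ be the space of real continuous functions on $(0,\infty)$ that tend to $0$ at both ends.

\begin{lemma}\label{local}
Let $\beta\in C_0$.
\begin{enumerate}
\item[(a)] If $I\cap J=\emptyset$, then $\langle\beta(T)U_I,U_J\rangle\to0$.
\item[(b)] We have $\liminf\langle\beta(T)U_I,U_I\rangle\ge\frac8{\pi^2}\|U_I\|^2\inf\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi:=\exp(N^{1/4}\Delta)|U_I|\ge0$. The standard heat kernel bounds give $\|\nabla\phi\|_\infty\le N^{-1/8}$ and $\|\nabla\phi\|\le N^{-1/8}\|U_I\|$. By Lemma~\ref{slow}, $\big\|\phi-|U_I|\big\|\to0$.

(a) We have $\|\phi U_I-U_I\|\to0$ and $\|\phi U_J\|\to0$. So it suffices to show that the commutator $[\beta(T),\phi]$ tends to $0$ in operator norm. By density, we may assume $\beta=b\circ\log$ with $b\in C_c^\infty(\R)$. Let $\mathcal R:=(1-z^{-2}\Delta)^{-1}$, so that $\|\mathcal R\|\le1$ and $\|\nabla\mathcal R\|\le z/2$. The identities
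\[
[\mathcal R,\phi]=z^{-2}\mathcal R[\Delta,\phi]\mathcal R,\qquad[\Delta,\phi]f=\dv(f\nabla\phi)+\nabla\phi\cdot\nabla f
\]
give $\|[\mathcal R,\phi]\|\le\|\nabla\phi\|_\infty/z$. Hence the self-adjoint operator $\mathcal A:=N(\mathcal R-\frac12)$ satisfies $\|[\mathcal A,\phi]\|\lesssim N^{-1/8}$. Since $\|[e^{it\mathcal A},\phi]\|\le|t|\,\|[\mathcal A,\phi]\|$, Fourier inversion shows that $\|[b(\mathcal A),\phi]\|\to0$. The symbol of $\mathcal A$ is $\frac N2\tanh(\frac2N\log T)$, so $\|b(\mathcal A)-\beta(T)\|\to0$. This proves (a).

(b) Let $K\subset(0,\infty)$ be a compact interval, and $f:=\one_K(T)U_I$. Then $f$ is real-valued, and $\widehat f$ is supported where $|\xi|/z=1+O(1/N)$. We apply Lemma~\ref{shell} for each $\rho$, and then the Cauchy--Schwarz inequality in $\rho$. This gives
\[
\|f\|^2=\langle f,U_I\rangle\le\langle|f|,\phi\rangle+o(1)\|f\|\le\Big(\frac{2\sqrt2}\pi\|U_I\|+o(1)\Big)\|f\|.
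\]
So $\limsup\|f\|^2\le\frac8{\pi^2}\|U_I\|^2$. Now $\inf\beta\le0$, and for each $\epsilon>0$ there is a $K$ with $\beta\ge(\inf\beta)\one_K-\epsilon$. Assertion (b) follows.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
For $\eta>0$, let $U^\eta:=\eta^{-1/2}U_{[1,e^\eta)}$, so that $\|U^\eta\|\le1$. Let $\beta\in C_0$, and let $\Theta$ be a real odd function whose restriction to $(0,\infty)$ lies in $L^2(a^{-3}da)$. Put $\widetilde\beta(s):=\int_0^\infty\Theta(a)^2\beta(as)a^{-3}da$. We claim that
\begin{equation}\label{diag}
\lim_{\eta\to0}\limsup_{N\to\infty}\Big|\big\langle\beta(T)\Theta(V),\Theta(V)\big\rangle-\big\langle\widetilde\beta(T)U^\eta,U^\eta\big\rangle\Big|=0.
\end{equation}
Both inner products are continuous in $\Theta\in L^2(a^{-3}da)$, uniformly in $N$ and $\eta$. So we may assume $\Theta\in C_c(\R\setminus\{0\})$. Let $a_j:=e^{j\eta}$. By \eqref{law}, replacing $\Theta(V)$ by the finite sum $\sum_j\Theta(a_j)U_{[a_j,a_{j+1})}$ causes an error that tends to $0$ with $\eta$, uniformly in $N$. After this replacement, the cross terms tend to $0$ by Lemma~\ref{local}(a). By \eqref{scale}, the diagonal terms add up to $\langle\widetilde\beta^\eta(T)U^\eta,U^\eta\rangle$, where
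\[
\widetilde\beta^\eta(s):=\eta\sum_j\Theta(a_j)^2a_j^{-2}\beta(a_js).
\]
As $\eta\to0$, these Riemann sums converge uniformly to $\widetilde\beta$, because $\beta\circ\exp$ is uniformly continuous. This proves \eqref{diag}.

Fix a large $n$, and consider the integrand in \eqref{keyH} for fixed $\theta$. The second component of $\e_\theta$ is even. Its contribution tends to $0$ by Lemma~\ref{slow}, since $\beta_\theta(T)\to0$ uniformly on $\{|\xi|\le N^{-1/4}\}$. The first component is the odd function $a(S(a)-S(\theta a))$, where $S(a):=\sin a/a$, and to it we apply \eqref{diag}. By \eqref{dom} and \eqref{law}, all the inner products involved are $O_n(\theta^{-1/16}(1+\log\theta))$, so we may integrate in $\theta$. We obtain
\[
\liminf_{N\to\infty}\frac{2-\E_2(v)}\delta\ge\liminf_{\eta\to0}\liminf_{N\to\infty}\big\langle Q_n(T)U^\eta,U^\eta\big\rangle,
\]
where
\[
Q_n(s):=\frac1{M_n}\iint_{\sigma<\tau}\big(S(\sigma/s)-S(\tau/s)\big)^2w_n(\sigma)w_n(\tau)\frac{d\sigma}\sigma\frac{d\tau}\tau.
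\]
By dominated convergence, $Q_n\in C_0$. So Lemma~\ref{local}(b) gives
\begin{equation}\label{almost}
\liminf_{N\to\infty}\frac{2-\E_2(v)}\delta\ge\frac8{\pi^2}\inf Q_n.
\end{equation}

It remains to let $n\to\infty$. By \eqref{var},
\[
Q_n(s)=\int_0^\infty S(\tau/s)^2w_n\frac{d\tau}\tau-\frac1{M_n}\Big(\int_0^\infty S(\tau/s)w_n\frac{d\tau}\tau\Big)^2=\min_{c\in\R}\int_0^\infty(S(\tau/s)-c)^2w_n\frac{d\tau}\tau.
\]
The last expression shows that $Q_n$ increases with $n$. In the middle expression, the integral that is squared is $O_s(\log^2n)$, whereas $M_n\gtrsim n^{1/3}$. By monotone convergence, \eqref{W} and Lemma~\ref{bessel},
\[
\lim_{n\to\infty}Q_n(s)=\int_0^\infty S(\tau/s)^2W(\tau)\frac{d\tau}\tau=\frac{s^2}2\psi_\infty(4/s^2)\ge-8e^{-2}.
\]
Dini's theorem, applied to $\min\{Q_n,-8e^{-2}\}$ on $[0,\infty]$, gives $\lim_n\inf Q_n\ge-8e^{-2}$. With \eqref{almost}, this proves \eqref{goal}, and hence Theorem~\ref{thm1}.
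\end{proof}

\section{Weighted level sets}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm2}]
As in Section~\ref{sec2}, to prove \eqref{exact} it suffices to bound $\nu_\gamma(E_{1,\gamma})$ for simple $u=\sum a_i\one_{A_i}$.

\medskip\noindent\textbf{Case 1. $1\le p\le2$.} Here $\gamma=p$. The kernel $\frac p{N\kappa_N}|\cdot|^{p-N}\one_{|\cdot|\le|a|}$ has integral $|a|^p$, and convolution with it has multiplier
\[
\Psi_\xi(a)=p\int_0^{|a|}r^{p-1}\Omega_N(r|\xi|)\,dr.
\]
As before, $2\|u\|_p^p-\frac p{N\kappa_N}\nu_p(E_{1,p})$ equals \eqref{matrix}, with this $\Psi_\xi$. We show that the matrix in \eqref{matrix} is positive semi-definite for each $\xi\ne0$.

Since $N\ge3$, the function $\Omega_N(s)$ is the average over $\zeta\in\Sph^{N-1}$ of $\Omega_3(s|(\zeta_1,\zeta_2,\zeta_3)|)$, and $\Omega_3(s)=\sin s/s$. So $\Psi_\xi$ is a positive superposition of dilates of
\[
\Psi(a):=\int_0^{|a|}r^{p-2}\sin r\,dr,
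\]
and it is enough to consider the matrix formed from $\Psi$. If $p=2$, then $\Psi(a)=1-\cos a$, and we use \eqref{gram}. If $1<p<2$, the function $k(\tau):=|\tau-1|^{1-p}-(\tau+1)^{1-p}$ is positive and integrable on $(0,\infty)$. For $r>0$,
\[
\int_0^\infty k(\tau)\sin r\tau\,d\tau=\lim_{R\to\infty}\int_{-R}^R|\tau-1|^{1-p}\sin r\tau\,d\tau=b_p\,r^{p-2}\sin r,
\]
where $b_p=2\Gamma(2-p)\cos\frac{\pi(2-p)}2>0$. Hence $b_p\Psi(a)=\int_0^\infty(1-\cos\tau a)k(\tau)\frac{d\tau}\tau$, and \eqref{gram} applies again. The case $p=1$ follows by letting $p\to1^+$ in the matrix. This proves \eqref{exact}, and the reverse inequality follows from \eqref{BSVY}.

\medskip\noindent\textbf{Case 2. $p>2$.} Here $\gamma=2$. By \eqref{mazur}, we have $|v(x)-v(y)|\ge|x-y|$ on $E_{1,2}$. So Case~1, with exponent $2$, gives
\[
\nu_2(E_{1,2})\le N\kappa_N\|v\|_2^2=2^{p-1}\frac{N\kappa_N}2\|u\|_p^p.
\]
For optimality, take $u$ as in \eqref{stripes}, and let first $s_0\to\infty$ and then $R\to\infty$. In the first limit, $u$ has opposite signs on half of the pairs in the cube with $|x-y|\le1$, measured by $\nu_2$. The set of all those pairs has measure $(1+o(1))\frac{N\kappa_N}2(2R)^N$ as $R\to\infty$. Since $\|u\|_p^p=2^{-p}(2R)^N$, the constant cannot be lowered.
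\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
If $u-c\in L^p(\R^N)$ for some $c$, then $c$ is unique, and we apply \eqref{BSVY} to $u-c$. So it suffices to show that such a $c$ exists whenever $\lambda_j^p\nu_\gamma(E_{\lambda_j,\gamma})\le M<\infty$ along a sequence with $\epsilon_j:=\lambda_j^{p/\gamma}\to0$. Let
\[
\Phi_j(x):=\int_{\R^N}\one_{|u(x)-u(y/\epsilon_j)|^p\ge|y-\epsilon_jx|^\gamma}\,|y-\epsilon_jx|^{\gamma-N}dy.
\]
A change of variables gives $\int\Phi_j=\lambda_j^p\nu_\gamma(E_{\lambda_j,\gamma})\le M$.

Fix $x,x'$, and let $y\ne0$ satisfy $|y|^\gamma<2^{-p}|u(x)-u(x')|^p$. The number $u(y/\epsilon_j)$ is at distance at least $|u(x)-u(x')|/2$ from one of $u(x)$, $u(x')$. So for large $j$, at least one of the indicators in $\Phi_j(x)$ and $\Phi_j(x')$ equals $1$ at $y$. By Fatou's lemma,
\[
\liminf_{j\to\infty}\big(\Phi_j(x)+\Phi_j(x')\big)\ge\frac{N\kappa_N}{2^p|\gamma|}|u(x)-u(x')|^p.
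\]
Let $B_R$ be the ball of radius $R$ about the origin. Integrating over $B_R\times B_R$, and using Fatou's lemma again, we get
\[
\int_{B_R}\int_{B_R}|u(x)-u(x')|^pdx\,dx'\le M'|B_R|,\qquad M':=\frac{2^{p+1}|\gamma|M}{N\kappa_N}.
\]
Hence for each $R$ there is a value $c_R$ of $u$ with $\int_{B_R}|u-c_R|^p\le M'$. Restricting this integral to $B_1$ shows that $c_R$ stays bounded as $R\to\infty$. If $c$ is a limit point, Fatou's lemma gives $\|u-c\|_p^p\le M'$.
\end{proof}

\section{Appendix: Bessel functions and approximate eigenfunctions}

\begin{proof}[Proof of Lemma~\ref{bessel}]
Let $\mu=N/2-1$. We use the classical asymptotics \cite[9.5.14 and 9.5.18]{AS}
\begin{equation}\label{airy}
z=\mu+a_0\mu^{1/3}+O(\mu^{-1/3}),\qquad|J_\mu'(z)|\simeq\mu^{-2/3}.
\end{equation}
In particular $z/N\to1/2$, and $\mu+1\le z\le N$ for large $N$. Write $\omega(e^y)=\delta e^{-\mu y/N}Y(y)$. Then $Y$ is a multiple of $J_\mu(ze^{y/N})$, so
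\[
Y''+qY=0,\qquad Y(0)=0,\quad Y'(0)=-1,\qquad q(y):=\frac{z^2e^{2y/N}-\mu^2}{N^2}.
\]
Since $q\to0$ locally uniformly, $Y\to-y$ in $C^1_{\rm loc}(\R)$. This gives the limit of $\omega/\delta$.

Let $y_0<0$ be the zero of $q$. On $(-\infty,0)$ the function $Y$ is positive. It is concave on $[y_0,0]$, so $Y\le|y|$ there. On $(-\infty,y_0]$ it is convex and tends to $0$ at $-\infty$, so $Y\le Y(y_0)\le|y|$. This proves the bound for $t\le1$.

For $y\ge0$, the function $Y^2+Y'^2/q$ decreases, because $q$ is positive and increasing. Hence
\[
Y'(y)^2\le\frac{q(y)}{q(0)}\le1+N(e^{2y/N}-1)\le1+2ye^{2y/N}.
\]
Thus $|Y|+|Y'|\lesssim e^{y/8}$ for $y\ge-1$. In this range $|q|+|q'|+|q''|\lesssim e^{2y/N}$, so the equation gives $|Y^{(k)}|\lesssim e^{y/8+4y/N}$ for $k\le4$. This proves the bound for $t\ge1/2$.

By dominated convergence, $\psi/\delta\to\psi_\infty$, and $\psi(t)/(\delta t)\to\psi_\infty(t)/t$ uniformly on $[1,\infty)$. The latter limit has its minimum $-4e^{-2}$ at $t=e^4$. Since $m_N=-\min_t\psi(t)/t$ and $\psi>0$ on $(0,1]$, we get $m_N/\delta\to4e^{-2}$. Finally,
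\[
\delta=\frac zN\Gamma(\mu+1)(2/z)^\mu|J_\mu'(z)|,
\]
so \eqref{mN} follows from \eqref{airy} and Stirling's formula.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{shell}]
By scaling we may assume $z=1$. As in the classical gradient estimates for eigenfunctions (see e.g.\ \cite{LY}), we apply Bochner's formula to $f^2+|\nabla f|^2$. For $\epsilon>0$, let
\[
g:=\Delta f+f,\qquad P:=(f^2+|\nabla f|^2+\epsilon^2)^{1/2},\qquad s:=f/P\in(-1,1).
\]
Then
\[
P\Delta P+|\nabla P|^2=|\nabla^2f|^2-f^2+fg+\nabla f\cdot\nabla g.
\]
Also $(\nabla^2f)\nabla f=P(\nabla P-s\nabla f)$ and $|\nabla f|^2=(1-s^2)P^2-\epsilon^2$, so that
\[
(1-s^2)|\nabla^2f|^2\ge|\nabla P-s\nabla f|^2\ge|\nabla P|^2-2s\nabla f\cdot\nabla P+(1-s^2)f^2-\epsilon^2.
\]
With $\mathcal G:=\epsilon+|g|+|\nabla g|$, the last two displays give
\begin{equation}\label{bochner}
(1-s^2)P\Delta P\ge s^2|\nabla P|^2-2s\nabla f\cdot\nabla P-P\mathcal G.
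\end{equation}

Let $\alpha$ be the odd $C^1$ function on $(-1,1)$ given for $s\ge0$ by
\[
\alpha(s):=1-\frac2\pi\frac{\arccos s}{\sqrt{1-s^2}}=1-\frac2\pi\int_0^{\pi/2}\frac{d\theta}{1+s\cos\theta}.
\]
The first formula gives $(1-s^2)\alpha'-s\alpha=\frac2\pi-|s|$. The second shows that $|\alpha|\le1$ and $0<\alpha'\le1$, and that $\alpha'$ decreases on $[0,1)$. Define
\[
b(s):=\frac1{(1-s^2)^2}\int_s^1t(1-t^2)\alpha'(t)\,dt,\qquad B(s):=(1-s^2)b(s).
\]
Then $b$ is even, $0\le b\le\alpha'/4$, and $B'=s(2b-\alpha')$.

Consider the vector field $X:=\alpha(s)\nabla f-B(s)\nabla P$. Using $\nabla s=(\nabla f-s\nabla P)/P$ and \eqref{bochner}, we find
\[
\dv X\le P\big[(1-s^2)\alpha'-s\alpha\big]+\frac{\nabla f\cdot\nabla P}P\big[2sb-s\alpha'-B'\big]+\frac{|\nabla P|^2}P\big[sB'-s^2b\big]+2\mathcal G.
\]
The second bracket vanishes, and the third equals $s^2(b-\alpha')\le0$. Therefore
\[
|f|\le\frac2\pi P-\dv X+2\mathcal G,\qquad|X|\le2|\nabla f|+|\nabla^2f|.
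\]
We multiply by $0\le\phi\in C_c^\infty(\R^N)$, integrate by parts, and let $\epsilon\to0$. By Plancherel's theorem,
\[
\|f\|_2^2+\|\nabla f\|_2^2\le2(1+\eta)^2\|f\|_2^2,\qquad\|\nabla^2f\|_2\le4\|f\|_2,\qquad\|g\|_2+\|\nabla g\|_2\le9\eta\|f\|_2.
\]
The Cauchy--Schwarz inequality now gives the lemma for such $\phi$, and the general case follows by density.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{vBE} B. von Bahr and C.-G. Esseen, \emph{Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$}, Ann. Math. Statist. \textbf{36} (1965), 299--303.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in Optimal Control and Partial Differential Equations, IOS, Amsterdam, 2001, 439--455.

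\bibitem{BSVY} H. Brezis, A. Seeger, J. Van Schaftingen and P.-L. Yung, \emph{Sobolev spaces revisited}, Rend. Lincei Mat. Appl. \textbf{33} (2022); arXiv:2202.01410.

\bibitem{BVY} H. Brezis, J. Van Schaftingen and P.-L. Yung, \emph{A surprising formula for Sobolev norms}, Proc. Natl. Acad. Sci. USA \textbf{118} (2021), e2025254118.

\bibitem{BG} S. Buccheri and W. G\'orny, \emph{A metric counterpart of the Gu--Yung formula}, arXiv:2403.13475.

\bibitem{DM} \'O. Dom\'inguez and M. Milman, \emph{New Brezis--Van Schaftingen--Yung--Sobolev type inequalities connected with maximal inequalities and one parameter families of operators}, Adv. Math. \textbf{411} (2022), 108774.

\bibitem{GY} Q. Gu and P.-L. Yung, \emph{A new formula for the $L^p$ norm}, J. Funct. Anal. \textbf{281} (2021), 109075; arXiv:2102.09657.

\bibitem{KMS} M. K\v{r}epela, Z. Mihula and J. Soria, \emph{A weak-type expression of the Orlicz modular}, arXiv:2204.13328.

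\bibitem{LY} P. Li and S.-T. Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. \textbf{36} (1980), 205--239.

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \emph{On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces}, J. Funct. Anal. \textbf{195} (2002), 230--238.

\bibitem{Mi} Y. Miyadera, \emph{Remark on the formula for $L^p$ norm characterized by weak $L^p$ norm}, arXiv:2306.01434.

\bibitem{OV} F. M. de Oliveira Filho and F. Vallentin, \emph{Fourier analysis, linear programming, and densities of distance avoiding sets in $\R^n$}, J. Eur. Math. Soc. \textbf{12} (2010), 1417--1428.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

\bibitem{Sch} I. J. Schoenberg, \emph{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

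\bibitem{Wa} D. Wang, \emph{Pointwise endpoint limits for nonlocal operators}, arXiv:2608.02340.

\end{thebibliography}

\end{document}
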